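\documentclass[prd,aps,notitlepage,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\R)}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LC}{\mathring{\nabla}}
\newcommand{\p}{\partial}
\newcommand{\spn}[1]{\langle #1\rangle}

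\begin{document}

\title{Straightened out: the spacetime symmetries (that fit in the coincident gauge)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetries of a flat and torsion-free connection are affine vector fields in the coincident gauge. We determine, near a generic point of an arbitrary four-dimensional spacetime, exactly which Lie algebras of Killing vectors can be brought to this form. It follows that a vacuum spacetime shares all its isometries with some symmetric teleparallel connection, unless it is a non-flat plane wave. With a positive cosmological constant the only exceptions are the de Sitter and Nariai spacetimes.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric teleparallel gravity describes spacetime by a metric together with a flat and torsion-free connection \cite{NY,CGR}. Exact solutions are usually sought by requiring both fields to have the same symmetry. Beltr\'an Jim\'enez and Koivisto \cite{BK} stressed that this can be done in the coincident gauge, where the connection vanishes and its symmetries become affine transformations. They recovered the cosmological symmetries as affine representations and concluded that the gauge choice obstructs no physical symmetry. A prior question remains open after their argument: given the Killing vectors of a metric, is there any flat and torsion-free connection that they preserve?

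To our knowledge, this has been studied one symmetry at a time. The homogeneous and isotropic connections were classified by Hohmann \cite{Hohmann}, who also gave the affine form of the generators, and by D'Ambrosio, Heisenberg and Kuhn \cite{DHK}; see \cite{GBK} for general flat connections. Stationary spherical symmetry was treated in \cite{DFHK,BJ,HK}, and the Kantowski--Sachs and locally rotationally symmetric Bianchi III geometries in \cite{DRPC}. In all these cases a connection exists. It is elementary that none exists with the full (anti-)de Sitter symmetry, and the analogous fact is known in metric teleparallelism \cite{HJKP,CHM}.

The purpose of this article is to settle the existence question for all spacetimes and all algebras of Killing vectors. The algebra need not be the full Killing algebra, and its orbits may have any dimension and causal character. We find four families of obstructions and construct a coincident gauge in every other case. Gravitational plane waves, for instance, are obstructed, whereas the G\"odel, Taub--NUT and near-horizon extremal Kerr spacetimes are not. The result is local and holds at generic points. It is independent of the gravitational action.

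Several tools are borrowed. The description of invariant flat connections by affine representations is classical \cite{Baues}. The nilpotent and quaternionic representations below are standard in the theory of left-invariant affine structures \cite{Burde}, and are close to Moln\'ar's projective models of the three-dimensional geometries \cite{Molnar}. Sorting spacetimes by isotropy is also traditional \cite{Petrov,Hall,Exact}. It was used recently to decide which homogeneous spacetimes are locally Lie groups \cite{GGRV}, a different problem in which some of our exceptional metrics appear too.

The paper is organised as follows. Section \ref{basics} collects the basic facts. Section \ref{main} states the classification and derives it, one isotropy type at a time. Section \ref{vacuum} applies it to vacuum spacetimes, and section \ref{conclusions} concludes.

\section{Basics of affine realisations}
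\label{basics}

Let $g$ be a smooth four-dimensional Lorentzian metric with Levi-Civita derivative $\LC$, and let $\fg$ be a Lie algebra of its Killing vectors. We call $\fg$ {\it affine} near a point if it preserves a flat and torsion-free connection there. In coincident coordinates $\xi^\alpha$ one has $(\mathcal{L}_X\Gamma)^\alpha{}_{\mu\nu}=\p_\mu\p_\nu X^\alpha$ and $X^\alpha=X\xi^\alpha$ \cite{Hohmann,BK}. Thus $\fg$ is affine if and only if there are coordinates such that
\be \label{criterion}
\fg\,\cA\subset\cA\,,\qquad \cA=\spn{1,\xi^0,\xi^1,\xi^2,\xi^3}\,,
\ee
where brackets denote the real span. The affine vector fields are the endomorphisms of $\cA$ that annihilate the constants.

Let $\fh=\fh_p$ be the isotropy algebra, consisting of the elements of $\fg$ that vanish at $p$. It acts faithfully on the tangent space $V$ at $p$. Choose a basis with non-zero products $g(k,n)=1$ and $g(e_i,e_j)=\delta_{ij}$, $i,j=1,2$. The boost, the rotation and the null rotations have the non-zero values
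\be
Kk=k\,,\quad Kn=-n\,,\qquad Je_1=e_2\,,\quad Je_2=-e_1\,,\qquad N_in=e_i\,,\quad N_ie_j=-\delta_{ij}k\,.
\ee
Up to conjugation, the subalgebras of the Lorentz algebra are the following \cite{Hall}, grouped by the subsection that treats them:
\begin{center}
\begin{tabular}{l@{\qquad}l}
$0$ & \ref{free}\\
$\spn{J}$, $\spn{K}$ & \ref{rot}\\
$\so(3)$, $\so(1,2)$, $\spn{K,N_1}$ & \ref{cosmo}\\
$\spn{K+\lambda J}$ with $\lambda\neq0$, $\spn{K,J}$, $\spn{K+\lambda J,N_1,N_2}$, $\spn{K,J,N_1,N_2}$, $\so(1,3)$ & \ref{rigid}\\
$\spn{N_1,N_2}$, $\spn{J,N_1,N_2}$ & \ref{two}\\
$\spn{N_1}$ & \ref{one}--\ref{conics}
\end{tabular}
\end{center}
A statement holds at {\it generic} points if it holds on an open dense set. To prove it, we may pass finitely many times from an arbitrary open set to a non-empty open subset. In particular, we assume that the dimension of the orbits $\cO$ and the type of $\fh$ are constant.

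We need three standard facts about such actions. First, $\fh V\subset T_p\cO$, because the differentials of the invariant functions are $\fh$-invariant covectors that cut out $T_p\cO$.

For the other two, let $\Sigma$ be a transversal to the orbits, of complementary dimension, and $G$ the local group. The map $G\times\Sigma\to M$ is a submersion whose fibres are the cosets of the isotropy groups. Hence, second, an isotropy-invariant tensor given smoothly along $\Sigma$ extends to a $\fg$-invariant field. Third, {\it two actions of $\fg$ are locally equivalent if they have transversals along which the isotropy subalgebras match.}

An important special case of the last fact arises when
\be \label{slice}
V^{\fh}+T_p\cO=V\,,
\ee
where $V^{\fh}$ is the subspace fixed by $\fh$. For Killing or affine vector fields, the zero set of $\fh$ is the exponential of $V^\fh$. It then contains a transversal, along which the isotropy is $\fh$. So under (\ref{slice}), and in particular for transitive actions, it suffices to find an affine model with the same pair $(\fg,\fh)$ that also obeys (\ref{slice}).

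Most of our models are assembled from three pieces.
\begin{enumerate}
\item[(M1)] A Lie algebra of dimension at most two acts on the plane, with trivial isotropy at $(t,r)=(0,1)$, by some or all of the fields $\p_t$ and $\mu t\p_t+r\p_r$.
\item[(M2)] Let $\fg=\fk\ltimes\fn$ with $[\fn,[\fn,\fn]]=0$. Then $\fg$ acts affinely on $\xi\in\fn$ by $\delta_X\xi=X+\frac12[X,\xi]$ for $X\in\fn$ and $\delta_D\xi=[D,\xi]$ for $D\in\fk$. The isotropy at the origin is $\fk$.
\item[(M3)] For $\fs=\so(3)$ or $\sltwo$, the space $\R\oplus\fs$ is an associative algebra, the quaternions or the real $2\times2$ matrices. Left and right multiplications are commuting linear actions on it.
\end{enumerate}

\section{The admissible symmetries}
\label{main}

In this section we state the classification and then derive it. Subsections \ref{free}--\ref{cosmo} deal with the isotropies that are never obstructed. In \ref{rigid} and \ref{two} the isotropy leaves few enough connections to test their flatness directly. The remaining three subsections treat a single null rotation by means of (\ref{criterion}).

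That last case requires some notation. Let $\fI\subset\fg$ be the span of the $\fh_q$ for $q$ near $p$, and let $\heis$ be the three-dimensional Heisenberg algebra. When $\fI\cong\heis\oplus\R$, the lines $\fh_q$ trace a curve $\cC$ in the projective plane of $\fI/[\fI,\fI]$, and the centre of $\fI$ marks a point $o$ in that plane.

\medskip
\noindent\textbf{Theorem.} {\it Near a generic point, $\fg$ preserves a flat and torsion-free connection if and only if none of the following holds.}
\begin{enumerate}
\item[(I)] {\it $\fh$ contains $K+\lambda J$ with $\lambda\neq0$ or contains $\spn{K,N_1,N_2}$, and the metric is not flat.}
\item[(II)] {\it $\fh$ is $\spn{N_1,N_2}$ or $\spn{J,N_1,N_2}$, and either the scalar curvature and the Weyl tensor do not both vanish, or they do, $\fg$ is transitive and $\beta^2<4\rho$. Here $k$ is extended to an invariant field, $\LC_\mu k_\nu=\beta k_\mu k_\nu$ and $\mathring{R}_{\mu\nu}=2\rho\,k_\mu k_\nu$.}
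\item[(III)] {\it $\fh=\spn{N_1}$, $\fI\cong\heis$, and some element of $\fg$ has non-real eigenvalues on $\fI$.}
\item[(IV)] {\it $\fh=\spn{N_1}$, $\fI\cong\heis\oplus\R$, and $\fg$ is not of one of these three kinds:}
\begin{enumerate}
\item[(a)] {\it $\fg=\fI$, and $\cC$ lies on a conic or on an irreducible cubic that is singular at $o$;}
\item[(b)] {\it $\fg=\R T\ltimes\fI$, $\cC$ lies on a conic that does not have $o$ in its interior, and $\ad T|_{\fI}$ is not a non-diagonalisable map with eigenvalues in the ratio $1:2:3:3$;}
\item[(c)] {\it $\fg=\R T\ltimes\fI$, $\cC$ lies on a cubic with a cusp at $o$, and the eigenvalues of $\ad T$ on $\fI/[\fI,\fI]$ are in the ratio $1:2:4$.}
\end{enumerate}
\end{enumerate}
We will see that (IV) concerns only proper subalgebras of the Killing algebras of plane waves. For the full Killing algebra of a spacetime, the obstructions are therefore (I)--(III).

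\subsection{No isotropy}
\label{free}

Let $\fh=0$. We need an affine representation on $\R^4$ with a point of trivial isotropy. By adding an abelian summand, which is discarded at the end, we may assume $\dim\fg=4$. Every real four-dimensional Lie algebra is one of \cite{PSWZ}
\be
\R\ltimes\R^3\,,\qquad \R\ltimes\heis\,,\qquad \aff(\R)\oplus\aff(\R)\,,\qquad \aff(\mathbb{C})\,,\qquad \R\oplus\fs\,.
\ee
For the first two families use (M2), with $\fk=\R$ also translating the fourth coordinate. For the next two use two copies of (M1), or its complex version. For the last use left multiplication in (M3), near the unit. Thus $\fg$ is affine. This covers all the Bianchi types, as well as stationary axisymmetry away from the axis.

\subsection{One rotation or one boost}
\label{rot}

Let $\fh=\spn{D}$, with $D=J$ or $K$. Then $V=DV\oplus V^\fh$, so (\ref{slice}) holds. Decompose $\fg=\fg_0\oplus\fw$, where $\ad D$ is nilpotent on $\fg_0$ and invertible on the plane $\fw$. The two eigenvalues on $\fw$ are opposite. Hence $\fg_0$ is a subalgebra, $[\fg_0,\fw]\subset\fw$ and $[\fw,\fw]\subset\fg_0$.

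Since $D$ is semisimple on $\fg/\fh$, each $X\in\fg_0$ obeys $[X,D]=cD$ for some $c$. Multiplying by $\ad D$ and taking the trace on $\fw$ gives $c\tr_\fw(\ad D)^2=0$, so $c=0$. Therefore $X$ acts on $\fw$ as a combination of $D$ and the identity. It follows that $\fg_0=\spn{D}\oplus\fa$, where $\fa$ is an ideal of $\fg_0$ of dimension at most two, whose elements act on $\fw$ by scalars $a(X)$. For a basis of $\fw$ write $[w_1,w_2]=\tau D+Z$ with $Z\in\fa$. The Jacobi identity gives
\be
\tau\,a(X)=0\,,\qquad [X,Z]=2a(X)Z\,,\qquad X\in\fa\,.
\ee
There are four possibilities.
\begin{itemize}
\item $\tau=0$, $Z=0$. Use (M2) with $\fn=\fw$, and let $\fa$ act on two more coordinates by (M1).
\item $\tau=0$, $Z\neq0$. Taking $X=Z$ shows $a(Z)=0$, so $\fn=\fw\oplus\spn{Z}$ is a Heisenberg ideal. Use (M2), and let the remaining generator of $\fa$, if any, also translate the fourth coordinate.
\item $\tau\neq0$, $Z=0$. Now $a=0$ and $\fg=\fs\oplus\fa$, with $\fs=\fw\oplus\spn{D}$ simple. Let $\fs$ act on $\fs\oplus\R$ by the adjoint representation. Let $\fa$ act as in (M1), with $t$ the coordinate on $\R$ and $r\p_r$ replaced by the dilation of $\fs$. The base point is $(D,0)$.
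\item $\tau\neq0$, $Z\neq0$. Now $\fa$ is abelian and $\fg=\fs\oplus\fa$, with $\fs=\fw\oplus\spn{D'}$ and $D'=D+Z/\tau$. Use (M3) near the unit. Let $\fs$ act from the left, $Z/\tau$ by $\xi\mapsto\xi D'$, and the remaining generator of $\fa$, if any, by dilation. Then $D$ acts as $\xi\mapsto[D',\xi]$.
\end{itemize}
In each model the isotropy is exactly $\spn{D}$, and $D$ has rank two, so (\ref{slice}) holds. Thus $\fg$ is affine. The last model provides the coincident gauge for the G\"odel, Taub--NUT and near-horizon extremal Kerr symmetries.

\subsection{Cosmological isotropy and its relatives}
\label{cosmo}

Let $\fh$ be $\so(3)$, $\so(1,2)$ or $\spn{K,N_1}$. The last two have the same invariant tensors, because a highest weight vector of weight zero spans a trivial representation. In each case $\fh$ fixes a unit vector $e$, which we extend to an invariant field, and $\fh V=e^\perp$.

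By invariance, $\LC e$ is a multiple of the projector onto $e^\perp$, with a coefficient that is constant along $e^\perp$. Hence $e=\p_t$ and
\be
g=\pm dt^2+a(t)^2\,\bar g\,.
\ee
The Ricci tensor of the three-metric $\bar g$ is $\fh$-invariant, so $\bar g$ has constant curvature. Each $X\in\fg$ preserves $\p_t$ and $dt$. Therefore $X=c\,\p_t+Y$, with $c$ constant and $Y$ a $t$-independent homothety of $\bar g$.

If $\bar g$ is flat, $X$ is affine in $t$ and Cartesian coordinates. Otherwise $Y$ is a Killing vector, and it acts linearly on the standard embedding $\nu^\alpha$ of $\bar g$ as a quadric in $\R^4$. Then $\xi^\alpha=e^t\nu^\alpha$ satisfies (\ref{criterion}). Thus $\fg$ is affine. For $\so(3)$ these coordinates are among those of \cite{Hohmann}.

\subsection{Rigid isotropy}
\label{rigid}

Any invariant torsion-free connection is $\nabla=\LC+L$, where $L$ is an invariant tensor of rank three. The algebras in (I) admit no such tensor. For $K+\lambda J$ with $\lambda\neq0$, no three of the eigenvalues $\pm1,\pm i\lambda$, with repetitions allowed, add up to zero.

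For the other case, note that $N_1$ and $N_2$ span the two raising operators of the complexified Lorentz algebra. Their invariants are the highest weight vectors, one for each irreducible summand $(j,j')$, with boost weight $j+j'$. A tensor invariant under $\spn{K+\lambda J,N_1,N_2}$, for any real $\lambda$, is therefore Lorentz invariant, and it vanishes if its rank is odd.

Thus $\nabla=\LC$, and $\fg$ is affine exactly when the metric is flat. The metrics are easily identified. If $\fh\supset\spn{K+\lambda J,N_1,N_2}$, the curvature is constant. If $\fh$ is $\spn{K+\lambda J}$ or $\spn{K,J}$, the projector onto $\spn{k,n}$ is invariant, and it is parallel because its derivative has rank three. Since $\fh V=V$, the metric is homogeneous, so it is a product of two surfaces of constant curvature. Besides (anti-)de Sitter space, (I) thus excludes the Nariai, Bertotti--Robinson and Pleba\'nski--Hacyan symmetries.

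\subsection{Two null rotations}
\label{two}

Let $\fh$ be $\spn{N_1,N_2}$ or $\spn{J,N_1,N_2}$, and extend $k$ to an invariant field. Since $\fh V=k^\perp$, invariant functions are constant along $k^\perp$. We write $k(X)=g(k,X)$, use $e$ for any vector in $\spn{e_1,e_2}$, and use $\equiv$ for equality modulo $k$. For $m$ in the screen $k^\perp/k$, let
\be
N_mX=k(X)\,m-g(m,X)\,k\,.
\ee
By the count of highest weight vectors, $\spn{N_1,N_2}$ has four invariants in $V\otimes V$, four in $V\otimes\Lambda^2V$, four among the curvature tensors and five in $V\otimes S^2V$.

The invariants of rank two are $g$, $k\otimes k$ and the $N_i$. Since $k$ is null, this gives
\be \label{dk}
\LC_Xk=\beta\,k(X)\,k+N_mX\,.
\ee
So $k^\perp$ is integrable, with totally geodesic leaves. The Riemann tensor is that of constant curvature $\kappa$ plus a term $\cE^{ij}N_i\otimes N_j$, which we normalise by $\mathring{R}(e,n)n\equiv\cE e$. The Ricci tensor is $3\kappa g+(\tr\cE)\,k\otimes k$, and the Weyl tensor is given by the trace-free part of $\cE$. Finally, every invariant torsion-free connection has
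\be \label{L}
L(X,Y)=a\,k(X)k(Y)\,k+b\,g(X,Y)\,k+k(X)\,(cY+N_sY)+k(Y)\,(cX+N_sX)\,,
\ee
with invariant functions $a,b,c$ and an invariant screen vector $s$.

Differentiating (\ref{dk}), the Ricci identity gives
\be
\kappa\,e\equiv\mathring{R}(e,n)k\equiv\LC_em-g(m,e)\,m\,.
\ee
If $m$ vanishes identically, then $\kappa=0$. Otherwise contract with $m$ and use that $|m|$ is constant on the leaves. In both cases
\be \label{kappa}
\kappa=-|m|^2\le0\,.
\ee
For $X,Y\in k^\perp$, (\ref{L}) gives $L(X,Y)\equiv0$. Hence $\nabla$ and $\LC$ induce the same connection on the screen along a leaf, and its curvature is $\kappa$. So $\nabla$ can be flat only if the scalar curvature vanishes.

Assume now $\kappa=0$, so that $m=0$. Then $k(\cdot)=du$, and invariant functions depend only on $u$. We claim that any invariant screen vector $s$ is parallel along the leaves. The invariants in $V\otimes\Lambda^2V$ are $k\otimes N_i$, the map $X\mapsto X\wedge k$ and its dual. Applied to $\LC N_s$, this gives $\LC_ks\equiv0$ and $\LC_es\equiv(\sigma_1+\sigma_2J)e$. As $|s|$ is constant on a leaf, either $s$ vanishes there or $\sigma_1=\sigma_2=0$, which proves the claim. Applied to the eigenvectors of $\cE$, it shows that the curvature is parallel along the leaves, so the metric is a plane wave.

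The claim also gives $\LC_eL=0$. With a prime for $d/du$, the curvature of $\nabla$ then has the component
\begin{align}
R(e,n)n&=\mathring{R}(e,n)n-(\LC_nL)(e,n)+L(e,L(n,n))-L(n,L(e,n))\nonumber\\
&\equiv\cE e-(c'+\beta c)\,e+2c^2e-c^2e\,.
\end{align}
Flatness requires $\cE$ to be a multiple $\rho$ of the identity, so that the Weyl tensor vanishes, and it requires
\be \label{riccati}
c'+\beta c-c^2=\rho\,.
\ee

Conversely, let the Weyl tensor vanish and let $c$ be an invariant solution of (\ref{riccati}). Take $a=0$, $s=0$ and $b=-c$ in (\ref{L}). The result is an invariant connection, namely the Levi-Civita connection of $e^{2\varphi}g$ with $d\varphi=c\,du$. That metric has zero Weyl tensor and Ricci tensor $2(\rho-c'-\beta c+c^2)\,k\otimes k=0$, so it is flat.

If $\fg$ is not transitive, $u$ is invariant and any local solution of (\ref{riccati}) will do. If $\fg$ is transitive, $\beta$, $\rho$ and $c$ are constants, and a real $c$ exists exactly when $\beta^2\ge4\rho$. This establishes (II).

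For example, $2du\,dv-f(u)(x^2+y^2)du^2+dx^2+dy^2$ is homogeneous for $f=f_0$ and for $f=f_0/u^2$. Its full symmetry is obstructed when $f_0>0$ in the first case and when $f_0>1/4$ in the second. Defrise's spacetime \cite{Exact} is an example with $\kappa\neq0$.

\subsection{One null rotation}
\label{one}

Let $\fh_q$ be generated by a null rotation $N_q$, chosen smoothly in $q$, with $N=N_p$ acting as $N_1$. Then $NV=\spn{k,e_1}$, $V^\fh=\spn{k,e_2}$ and $\ker N^2=k^\perp$. So (\ref{slice}) holds whenever the orbit is not tangent to $k^\perp$. After shrinking, we may assume that the $N_q$ from any non-empty open subset span all of $\fI$. This span is an ideal, because the flows of $\fg$ conjugate the isotropy algebras into each other.

Differentiating $N_q(q)=0$ along a vector $w$ shows that $\p_wN_q\in\fI$ has the value $\pm Nw$ at $p$. Hence $\fI$ contains elements with the values $k$ and $e_1$, and the latter does not commute with $N$. It follows that $\fI$ is non-abelian, that $\dim\fI\ge3$, and that the lines $\fh_q$ form a family with at least two parameters. Moreover each $\ad N_q$ is nilpotent.

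Suppose first that $\fg$ is not solvable. Since $\dim\fg\le5$, its Levi decomposition is $\sltwo\ltimes\R^2$ or $\fs\oplus\fa$ with $\dim\fa\le2$. The radical is too small to contain $\fI$, so generically $N$ has a non-zero nilpotent component $E$ in the simple factor. That factor is then $\sltwo$, with a standard basis $E,H,F$.

The semidirect product cannot occur. Write $N=E+w$ with $w\in\R^2$. If $Ew=0$, then $N$ is conjugate to $E$, and $N^2=0$ on $\fg/\fh=V$. If $Ew\neq0$, then $(\ad N)^3F$ is a non-zero multiple of $Ew$, and $N^3\neq0$ on $V$. Neither is a null rotation.

In the direct sum write $N=E+Z$ with $Z\in\fa$. Generically $Z\neq0$, because the nilpotent lines of $\sltwo$ form only a one-parameter family. Then $(\ad N)^2F=-2E\notin\fh$, so (\ref{slice}) holds. Since $\ad Z$ is nilpotent, a second generator $X$ of $\fa$, if present, obeys $[X,Z]=\mu Z$. On $2\times2$ matrices, let $\sltwo$ act from the left and set
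\be
\delta_Z\xi=-\xi E\,,\qquad \delta_X\xi=-\xi\left(1+\tfrac12\mu H\right).
\ee
The isotropy at the unit is $\spn{E+Z}$, and (\ref{slice}) holds there. So every non-solvable $\fg$ is affine.

Let now $\fg$ be solvable. The $N_q$ lie in its nilradical, so $\fI$ is nilpotent. The orbits of $\fI$ must be tangent to $k^\perp$. Otherwise (\ref{slice}) would hold for $\fI$, all the $\fh_q$ would be conjugate under $\fI$, and we would have $\fI=\fh+[\fI,\fI]$, which is impossible for a non-abelian nilpotent algebra. Hence $\dim\fI\le4$ and $(\ad N_q)^2\fI\subset\fh_q$. In the algebra $[f_1,f_2]=f_3$, $[f_1,f_3]=f_4$, this condition would confine all the $N_q$ to $\spn{f_2,f_3,f_4}$. The only remaining possibilities are $\heis$ and $\heis\oplus\R$.

Take a basis $A,B,Z$, and $C$ in the second case, whose only non-zero bracket is $[B,A]=Z$. Generically we can normalise $N_q=A-uB-hC-xZ$. The functions $u$ and $h$ are $\fI$-invariant, while $Bx\neq0$. Also $du\neq0$, because $\p_nN_q$ does not commute with $N$. Matching isotropies along a transversal inside a level set of $x$, we obtain coordinates $(u,x,y,v)$ in which
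\be \label{normal}
Z=\p_v\,,\qquad B=\p_x\,,\qquad C=\p_y\,,\qquad A=uB+h(u)\,C+xZ\,.
\ee
For $\fI=\heis$ we omit $C$ and put $h=0$. Otherwise $h$ is not an affine function on any interval, since the $N_q$ span $\fI$; here $\cC$ is the curve $(1:u:h(u))$ and $o=(0:0:1)$. The vector fields commuting with $\fI$ are
\be \label{centraliser}
\psi\,\p_y+\phi\,\p_v\,,\qquad\text{with $\psi$ and $\phi$ invariant under $\fI$}\,.
\ee

If $\fg$ is affine, $\fI$ acts nilpotently on $\cA$. Indeed, each complex weight of the nilpotent algebra $\fI$ has a joint eigenfunction $f$. The weight annihilates $N_q$ wherever $f(q)\neq0$, so it is zero. Define the $\fg$-invariant subspaces
\be
\cA_0=\{f\in\cA:\ \fI f=0\}\,,\qquad \cA_1=\{f\in\cA:\ \fI f\subset\cA_0\}\,.
\ee
The commutator $Z$ annihilates $\cA_1$ but not $\cA$. By Engel's theorem, $\cA_0\subsetneq\cA_1\subsetneq\cA$. From (\ref{normal}),
\be \label{relation}
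A\ell=u\,B\ell+h\,C\ell\,,\qquad \ell\in\cA_1\,.
\ee

\subsection{The Heisenberg algebra}
\label{heisenberg}

Let $\fI=\heis$. By Lie's theorem, (III) fails exactly when $\fg$ preserves a line in $\fI/\spn{Z}$. We show that this is equivalent to $\fg$ being affine.

Suppose that $\fg$ is affine and take $\ell\in\cA_1\setminus\cA_0$. By (\ref{relation}), $\alpha=B\ell$ is non-zero and both $\alpha$ and $u\alpha$ lie in $\cA_0$. So $\dim\cA_0$ is two or three.

If it is three, $\cA/\cA_1$ and $\cA_1/\cA_0$ are lines. The action of $\fI$ then defines a non-zero equivariant map from $\fI/\spn{Z}$ to the line $\mathrm{Hom}(\cA/\cA_1,\cA_1/\cA_0)$, and its kernel is an invariant line.

If it is two, $\cA_0=\spn{\alpha,u\alpha}$. Any $\ell'\in\cA_1$ has $B\ell'\in\R\alpha$, because $uB\ell'\in\cA_0$. So $\cA_1/\cA_0$ is a line, and $(\fI/\spn{Z})\otimes(\cA_1/\cA_0)\to\cA_0$ is an equivariant isomorphism. The preimage of the constants gives an invariant line.

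Conversely, suppose there is an invariant line, and choose $B$ on it. After subtracting an element of $\fI$, any $T\in\fg$ preserves $\spn{A,B}$. By (\ref{centraliser}) it then reads
\be
T=T_0+\psi(u,y)\,\p_y+\phi(u,y)\,\p_v\,,\qquad T_0=(au+b)\,\p_u+c\,x\p_x+(2c-a)\,v\p_v\,,
\ee
since $[T_0,A]=(a-c)A+bB$ and $[T_0,B]=-cB$ exhaust the allowed derivations. Both $\fI$ and $T_0$ are affine in these coordinates, which settles the case $\fg=\fI$.

If $\dim\fg=4$, the extra generator $T$ projects to a non-vanishing field on the $(u,y)$ plane. The changes $y\to\tilde y(u,y)$ and $v\to v+f(u,y)$ preserve (\ref{normal}). The first sets $\psi=0$ if $au+b\neq0$, and $\psi=1$ if $a=b=0$. The second sets $\phi=0$ by solving $Tf-(2c-a)f=-\phi$. Then $T$ is affine.

If $\dim\fg=5$, the action is transitive and we only need to model the pair $(\fg,\fh)$. The algebra $\fg/\fI$ acts non-trivially on $u$. Choose the two extra generators so that $[T,Y]=\mu Y+\epsilon Z$, with $Y$ in the kernel of that action if there is one. If there is a kernel, $Y_0=c(x\p_x+2v\p_v)$, and for $c\neq0$ we remove $\epsilon$ by adding a multiple of $Z$ to $T$. If there is none, then $\mu\neq0$, so $Y_0$ is a commutator and can be scaled to $\p_u$. The respective models are
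\begin{align}
Y&=Y_0+\p_y\,, & T&=T_0-\mu y\p_y-\epsilon y\p_v\,,\\
Y&=\p_u\,, & T&=T_0+\p_y-\epsilon u\p_v\,.
\end{align}
They are affine and transitive, and have the required brackets and isotropy. This establishes (III).

The obstruction is present, for instance, in all the metrics
\be
dy^2+F(y)\left(dx^2-2dU\,dV-x^2dU^2\right)+H(y)\,dU^2\,,
\ee
where $\p_U$ rotates the Killing vectors $f\p_x+f'x\p_V$ with $f''(U)=-f(U)$. This family contains the exceptional homogeneous metrics $g_\kappa$ of \cite{GGRV}.

\subsection{Conics and cubics}
\label{conics}

Let $\fI=\heis\oplus\R$. The metric components in (\ref{normal}) depend only on $u$, and $\p_v\propto k$ is orthogonal to the orbits. The metric is therefore a plane wave, and its full isotropy contains a second null rotation. This is why (IV) never occurs for a full Killing algebra.

\subsubsection{The algebra $\fI$}

Suppose that $\fI$ is affine. Its orbits have codimension one, so $\dim\cA_0\le2$. As $h$ is not affine, (\ref{relation}) excludes $\cA_0=\R$. Thus $\cA_0=\spn{1,t}$ for some $t(u)$, and $\dim\cA_1$ is four or three.

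If $\dim\cA_1=4$, (\ref{relation}) gives two linear equations for $(1,u,h)$ with coefficients affine in $t$. They are independent at each point, since $t$ and the two functions $\ell$ are part of a coordinate system. So $(1:u:h)$ is given by quadratic polynomials in $t$. That is, $\cC$ lies on a conic, with $t$ as a projective parameter.

If $\dim\cA_1=3$, fix $\ell\in\cA_1\setminus\cA_0$. By Engel's theorem there is $q\in\cA$ with $Xq=\lambda(X)\ell$ modulo $\cA_0$ for all $X\in\fI$, where $\lambda\neq0$ and $\lambda(Z)=0$. Applying (\ref{normal}) to $q$ gives
\be \label{second}
x\,Zq=\big[\lambda(A)-u\lambda(B)-h\lambda(C)\big]\,\ell+(\text{a function of }u)\,.
\ee
The square bracket does not vanish identically. Differentiating in $y$ and in $x$, we find $C\ell=0$ and $Zq\neq0$. Hence
\be \label{alpha}
\ell=\alpha(u)\,\big(x-\theta(u)\big)\,,\qquad \cA_0=\spn{\alpha,u\alpha}\,.
\ee
Also $\lambda(C)=0$, because $[B,C]q=0$.

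The last basis element $f$ of $\cA$ obeys $Xf=\nu(X)q$ modulo $\cA_1$, with $\nu(Z)=0$. Applying (\ref{normal}) to $f$ and differentiating in $v$ gives $[\nu(A)-u\nu(B)-h\nu(C)]Zq=0$, so $\nu=0$. The previous paragraph therefore applies to every $q\notin\cA_1$. It follows that $Z$ and $C$ both map $\cA/\cA_1$ into $\cA_0$, and that $Z$ does so bijectively.

Choose $q_0,q_1$ with $Zq_j=u^j\alpha$. Let $a_j\alpha$, $b_j\alpha$ and $c_j\alpha$ be the $\cA_0$ components of $Aq_j$, $Bq_j$ and $Cq_j$, so that $a_j,b_j,c_j$ are affine in $u$. The identity (\ref{second}) is polynomial in $x$, and at $x=\theta$ it reads $u^j\theta=a_j-ub_j-hc_j$. Eliminating $\theta$,
\be \label{cubic}
h=\frac{a_1-ub_1-u(a_0-ub_0)}{c_1-uc_0}\,.
\ee
The denominator is non-zero because $C$ and $Z$ are pointwise independent. Formula (\ref{cubic}) is the general ratio of polynomials of degrees at most three and two. Apart from lines, such ratios describe exactly the conics through $o$ and the irreducible cubics singular at $o$.

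Conversely, given (\ref{cubic}), consider the affine fields on $(u,\ell,q_0,q_1)$, with $\p_j=\p/\p q_j$,
\be
Z=\p_0+u\p_1\,,\qquad C=c_j\p_j\,,\qquad B=\p_\ell-\ell\p_1+b_j\p_j\,,\qquad A=u\p_\ell+\ell\p_0+a_j\p_j\,.
\ee
They have the brackets of $\fI$, and $A-uB-hC=(\ell+a_0-ub_0-hc_0)Z$. They are therefore equivalent to (\ref{normal}).

It remains to realise the other conics. Changes of basis of $\fI$ induce all the projective transformations that fix $o$. According to whether $o$ lies on, outside or inside the conic, we have the following normal forms, with coordinates that satisfy (\ref{criterion}):
\begin{align}
h&=u^2: & \xi&=\big(u,\ x,\ y-ux,\ v\big)\,,\label{on}\\
h&=\sqrt u: & \xi&=\big(h,\ y,\ x-hy,\ v-\tfrac12y^2\big)\,,\label{out}\\
h&=\sqrt{1+u^2}: & \xi&=\big(t,\ x+y,\ t(y-x),\ v+\tfrac14t(y-x)^2\big)\,,\quad t=u+h\,.\label{in}
\end{align}
This establishes (IV) for $\fg=\fI$.

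\subsubsection{The transitive extensions}

Let $\fg=\R T\ltimes\fI$. It can be affine only if $\cC$ is one of the curves just found. The generator $T$ moves $\cC$ along itself by projective transformations that fix $o$. A cubic with an ordinary double point has a finite projective group. So we are left with the three conics and the cuspidal cubic $h=u^3$.

The case $h=\sqrt{1+u^2}$ is obstructed. Since $h$ is not rational, we would have $\dim\cA_1=4$, and $t$ would be a projective parameter on the conic. Then $Tt\in\spn{1,t}$, so the flow would fix the real point $t=\infty$. But the stabiliser of an interior point acts on a conic by rotations, without fixed points.

Let $h=u^r$ with $r=\frac12,2,3$. The pair $(\fg,\fh)$ is determined by $\ad T$. Up to scale, inner derivations and changes of basis preserving $\cC$, we may therefore take
\be
T=T_0+\gamma\,(x\p_x+y\p_y+2v\p_v)+\epsilon W\,,\qquad W=y\p_v+h\p_x\,,
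\ee
where
\be
T_0=u\p_u+(r-1)y\p_y-v\p_v\qquad\text{or, for $r=2$ only,}\qquad T_0=\p_u+2x\p_y\,.
\ee
The field $W$ commutes with $A$, $B$ and $Z$, and $[W,C]=-Z$. For the first $T_0$, the eigenvalues of $-\ad T$ associated with $A,B,C,Z$ are
\be
\gamma-1\,,\qquad \gamma\,,\qquad \gamma+r-1\,,\qquad 2\gamma-1\,.
\ee
For the second they are $\gamma,\gamma,\gamma,2\gamma$. Unless the last two eigenvalues coincide, adding a multiple of $Z$ to $C$ removes $\epsilon$.

For $r=\frac12$, every such $T$ is affine in the coordinates (\ref{out}). For $r=2$ and $\epsilon=0$, every such $T$ is affine in (\ref{on}). For $r=2$ with the second $T_0$, $\gamma=0$ and $\epsilon\neq0$, use
\be
\xi=\Big(u,\ \ x-\tfrac13\epsilon u^3,\ \ y-ux+\tfrac16\epsilon u^4,\ \ v-\tfrac13\epsilon uy+\tfrac1{45}\epsilon^2u^5\Big)\,.
\ee
Here $T\xi^2=A\xi^3=\xi^1$ and $T\xi^3=\frac23\epsilon\,\xi^2$, and all the other derivatives lie in $\spn{1,u}$.

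The remaining case with $r=2$ has the first $T_0$, $\gamma=2$ and $\epsilon\neq0$. This is the non-diagonalisable map with eigenvalues $1,2,3,3$, and it is obstructed. Suppose it were affine. There would be $\ell\in\cA_1\setminus\cA_0$ with $C\ell=0$. We showed this above for $\dim\cA_1=3$. For $\dim\cA_1=4$, both $t$ and $u$ are projective parameters, so $\cA_0=\spn{\alpha,u\alpha}$ for some $\alpha$; then (\ref{relation}) gives $C\cA_1\subset\R\alpha$, and such an $\ell$ exists again.

Now take the nilpotent part $T_n$ in the Jordan decomposition of $T$ on $\cA$. It annihilates the constants, so it is an affine vector field. It acts on $\fI$ as the nilpotent part of $\ad T$, which is $\epsilon\ad W$. Hence $T_n-\epsilon W$ has the form (\ref{centraliser}), and $T_n\ell=\epsilon u^2B\ell$. Then $B\ell$, $uB\ell$ and $u^2B\ell$ are three independent elements of $\cA_0$, a contradiction.

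Finally let $r=3$, and suppose that $\fg$ is affine. Then $\dim\cA_1=3$, and the denominator in (\ref{cubic}) must be a constant $c\neq0$. The map $M=CZ^{-1}$ on $\cA_0$ obeys
\be
M\alpha=c_0\alpha\,,\qquad M(u\alpha)=c\,\alpha+c_0\,u\alpha\,,\qquad [T,M]=(\gamma-3)M-\epsilon\,,
\ee
where $c_0$ is constant and the last relation follows from the brackets of $T$ with $C$ and $Z$. On functions of $u$ we have $T=u\p_u$. Since it preserves $\spn{\alpha,u\alpha}$, both $\alpha$ and $u\alpha$ are eigenfunctions, with eigenvalues that differ by one. The off-diagonal entry of the last relation is then $-c=(\gamma-3)c$. So $\gamma=2$, and the eigenvalues on $\fI/\spn{Z}$ are in the ratio $1:2:4$.

Conversely, for $\gamma=2$ we can set $\epsilon=0$, and
\be
\xi=\Big(u,\ \ x+u^2,\ \ v+ux,\ \ uv+y-\tfrac12(x+u^2)^2\Big)
\ee
satisfies (\ref{criterion}). This establishes (IV) and completes the proof of the theorem.

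\section{Vacuum spacetimes}
\label{vacuum}

Let $\mathring{R}_{\mu\nu}=\Lambda g_{\mu\nu}$ with $\Lambda\ge0$, and let $\fg$ be the full local Killing algebra. We go through the obstructions (I)--(III).

In case (I) the metric is not flat, and it has constant curvature or is a product of two surfaces of curvature $\Lambda$. So $\Lambda>0$, and we have the de Sitter or the Nariai spacetime. In case (II), (\ref{kappa}) gives $\Lambda=3\kappa\le0$. So $\Lambda=0$, and the metric is a plane wave.

In case (III) use the coordinates (\ref{normal}). The invariant symmetric tensors are generated by $dx^2-2du\,dv$, $du^2$, $du\,dy$ and $dy^2$, with coefficients depending on $u$ and $y$. Redefining $y$ and $v$ as in subsection \ref{heisenberg}, we can write
\be
g=dy^2+e^{2\varphi(u,y)}\left(dx^2-2du\,dv\right)+H(u,y)\,du^2\,.
\ee
The slices of constant $y$ are three-dimensional plane waves, so they have zero scalar curvature. Their shape operator $S$ is $\p_y\varphi$ times the identity plus a nilpotent term. The Gauss equation for the Einstein tensor gives
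\be
-\Lambda=\mathring{G}_{yy}=\tfrac12\left[(\tr S)^2-\tr S^2\right]=3(\p_y\varphi)^2\,.
\ee
Hence $\Lambda=0$ and $\varphi=\varphi(u)$. Then $\mathring{R}_{uu}$ is $-\frac12\p_y^2H$ plus a function of $u$. So $H$ is quadratic in $y$, and the metric is again a plane wave.

Conversely, the de Sitter and Nariai spacetimes satisfy (I), and a non-flat vacuum plane wave satisfies (II). We have proved the following.

\medskip
\noindent\textbf{Corollary.} {\it Near a generic point, a vacuum spacetime with $\Lambda\ge0$ admits a symmetric teleparallel connection invariant under all its Killing vectors if and only if it is not locally de Sitter space, the Nariai spacetime or a non-flat plane wave.}

\section{Conclusions}
\label{conclusions}

Passing to the coincident gauge never destroys a symmetry of the connection \cite{BK}, but a symmetry of the metric need not extend to any flat and torsion-free connection. We have determined exactly when it does.

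\textbf{A--C.} There is no obstruction for trivial isotropy, for a single rotation or boost, or for the cosmological isotropy and its relatives. \textbf{D.} Non-flat spaces of constant curvature, and non-flat products of surfaces of constant curvature, are obstructed. \textbf{E.} With two null rotations only conformally flat plane waves survive, and transitive algebras must also obey $\beta^2\ge4\rho$. \textbf{F--G.} With one null rotation, a full Killing algebra is obstructed exactly when the isotropies span a Heisenberg ideal on which it acts with non-real eigenvalues. \textbf{H.} The remaining subalgebras are governed by a plane curve and at most one derivation.

Every obstruction needs at least four Killing vectors, so any algebra of dimension at most three is affine near a generic point. On an obstructed background, the connection breaks some of the isometries in every symmetric teleparallel theory. We have not addressed whether the invariant connections extend globally or across non-generic points, such as symmetry axes, nor whether they solve the field equations of a given modified theory.

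\end{document}
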